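\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Exp}{\operatorname{\mathbb E}}
\renewcommand{\Pr}{\mathbb P}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cosec}{\operatorname{cosec}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}

\begin{document}

\title{The spectral transition for decaying random potentials with heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the almost-sure spectral type of the discrete Schr\"odinger operator on the half line with potential $\lambda n^{-\gamma}\omega_n$, where the $\omega_n$ are i.i.d.\ and $\Pr[|\omega_n|>y]\sim cy^{-\alpha}$ for some $\alpha\in(0,2)$. The spectrum in $(-2,2)$ is absolutely continuous for $\gamma>1/\alpha$ and pure point for $\gamma<1/\alpha$. At $\gamma=1/\alpha$ it changes from singular continuous to pure point where $(4-E^2)^{\alpha/2}=c\pi\lambda^\alpha\cosec(\pi\alpha/2)$. We also find the decay rate of the eigenfunctions and the local dimension of the spectral measure. These results are cases of a classification of independent potentials whose laws shrink monotonically, at any rate. We assume no density and do not average over the boundary condition, so the classification also covers critically decaying Bernoulli potentials and sparse random potentials.
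\end{abstract}

\section{Introduction}

The \emph{Anderson model with decaying randomness} is the operator
\begin{equation}\label{eq:H}
(Hw)(n)=w(n+1)+w(n-1)+V_nw(n)
\end{equation}
on $\ell^2(\N)$, with $V_n=\lambda n^{-\gamma}\omega_n$ and i.i.d.\ $\omega_n$. It is one of the few random operators whose spectral transition can be located exactly. Suppose that the $\omega_n$ are bounded and centred, with variance $1$ and a density. Then the spectrum in $(-2,2)$ is absolutely continuous if $\gamma>1/2$ and pure point if $\gamma<1/2$. If $\gamma=1/2$, it is singular continuous for $E^2<4-\lambda^2$ and pure point elsewhere. This picture is due to Simon~\cite{sim82}, Delyon, Simon \& Souillard~\cite{dss}, Delyon~\cite{del}, and Kiselev, Last \& Simon~\cite{kls}; see~\cite{ku} for the continuum and~\cite{bmt} for a survey.

Two hypotheses are built into this theory. Finite variance is needed because the growth of solutions is computed by expanding to second order in $V_n$. A density, or else an average over boundary conditions, is needed to pass from Lebesgue-typical energies to energies typical for the spectral measure. We remove both.

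Suppose, for example, that $\Pr[|\omega_n|>y]\sim cy^{-\alpha}$ with $\alpha\in(0,2)$. The critical exponent is then $\gamma=1/\alpha$, and at that exponent the pure point and singular continuous regions meet where
\begin{equation}\label{eq:edge}
(4-E^2)^{\alpha/2}=c\pi\lambda^\alpha\cosec(\pi\alpha/2)
\end{equation}
(Theorem~\ref{thm:power}). The critical potential is now unbounded, and values of order one occur in a positive fraction of the dyadic blocks, so no expansion in $V_n$ is available. Both~\eqref{eq:edge} and the classical edge are instances of one criterion, Theorem~\ref{thm:type}.

Our proofs use powers $\rho^\nu$ of the amplitude $\rho$ of a solution as Lyapunov functions. Test functions of this kind for near-critical chains go back to Lamperti~\cite{lam}; for increments of infinite variance see~\cite{gmpw}, where a critical constant is likewise evaluated by integrating against the tail. Exponents $\nu$ near $0$ describe a fixed energy. The spectral measure of a truncated potential has density of order $\rho^{-2}$, so exponents near $-2$ describe an energy sampled from that measure. The Markov--Stieltjes inequalities then let us remove the truncation. This last step takes the place of spectral averaging.

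Earlier work on heavy tails concerns other regimes. Stationary potentials are treated in~\cite{cms,hur}. For decaying potentials with a density, point spectrum outside the band is obtained in~\cite{kko}. Inside the band, Mallick \& Dolai~\cite{md} study eigenvalue statistics when $\gamma>\frac12+\frac1\alpha$, and Han~\cite{han} proves local laws on $N$ sites with coupling $N^{-1/\alpha}$. We know of no previous determination of the transition inside the band when the variance is infinite. For laws without a density, localization in the stationary case goes back to~\cite{ckm}. For geometrically sparse bumps at random positions, Zlato\v s~\cite{zla} computes the local dimension for almost every boundary condition.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:criteria} gives the deterministic spectral theory, and Section~\ref{sec:lyapunov} the probabilistic estimates. The two are combined in Section~\ref{sec:proofs}. The Appendix evaluates some angular integrals.

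\section{Main results}\label{sec:results}

\subsection{Notation}

Let $V_1,V_2,\dots$ be independent real random variables, and let $\cF_n:=\sigma(V_1,\dots,V_n)$. Fix any $h\in\R$ and define $H$ by~\eqref{eq:H} with the boundary condition $w(0)=hw(1)$. This operator is essentially self-adjoint on finitely supported sequences, and $\delta_1$ is cyclic. Write $\mu$ for the spectral measure of $\delta_1$.

A \emph{solution} at energy $E$ is a sequence with $w(n+1)+w(n-1)+V_nw(n)=Ew(n)$ for $n\ge1$. Let $u=u(\,\cdot\,;E)$ be the solution with $u(1)=1$ and $u(0)=h$. Its amplitude is
\[
\rho_n=\rho_n(E):=\big(u(n+1)^2+u(n)^2\big)^{1/2}.
\]
The functions $u(n;\,\cdot\,)$, $n\ge1$, are the orthonormal polynomials of $\mu$, and $E$ is an atom of $\mu$ if and only if $u\in\ell^2$. The \emph{local dimension} of $\mu$ at $E$ is $\liminf_{\eps\downarrow0}\log\mu(E-\eps,E+\eps)/\log\eps$.

Let $\tau_M(x):=\max(-M,\min(x,M))$, and set
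\[
b_n:=\Exp\tau_1(V_n),\qquad s_n:=\Exp[\tau_1(V_n)^2],\qquad S_n:=s_1+\dots+s_n.
\]
We suppose throughout that $s_n>0$ for all $n$.

\subsection{General decaying potentials}

Our assumptions are the following.
\begin{description}
\item[(M)] For each $y>0$, both $\Pr[V_n>y]$ and $\Pr[V_n<-y]$ are non-increasing in $n$ and tend to $0$.
\item[(T)] For some $\eta\in(0,1]$ we have $\sup_n s_n^{-1}\Exp[|V_n|^\eta;\,|V_n|>1]<\infty$.
\item[(V)] We have $\limsup_{n\to\infty}b_n^2/s_n<1$.
\end{description}
Condition (M) says that the laws shrink monotonically to $0$. Condition (T) limits the very largest values, and (V) says that the potential is not asymptotically deterministic. For $|E|<2$ define
\[
\ell_n(E):=\frac12\Exp\log\Big(1+\frac{(V_n-b_n)^2}{4-E^2}\Big),\qquad L_n(E):=\ell_1(E)+\dots+\ell_n(E).
\]

\begin{theorem}\label{thm:decay}
Suppose that (M), (T) and (V) hold. Then the following are true almost surely.
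\begin{enumerate}[(i)]
\item If $S_\infty<\infty$, then $\mu$ is absolutely continuous on $(-2,2)$.
\item If $S_\infty=\infty$, then $\mu$ is singular on $(-2,2)$, and
\begin{equation}\label{eq:decay}
\lim_{n\to\infty}\frac{\log\rho_n(E)}{L_n(E)}=-1\quad\text{for $\mu$-a.e.\ }E\in(-2,2).
\end{equation}
\end{enumerate}
\end{theorem}

In particular,~\eqref{eq:decay} holds at every eigenvalue in $(-2,2)$. To separate the two kinds of singular spectrum, put
\[
\beta(E):=\liminf_{n\to\infty}\frac{2L_n(E)}{\log n},\qquad E_c:=\inf\{E\in[0,2):\beta(E)>1\},
\]
with $E_c:=2$ if the set is empty.

\begin{theorem}\label{thm:type}
Suppose that (M), (T) and (V) hold, and that $S_\infty=\infty$. Then the following are true almost surely.
\begin{enumerate}[(i)]
\item On $\{E_c\le|E|<2\}$ the measure $\mu$ is pure point.
\item On $\{|E|<E_c\}$ it is singular continuous.
\item If the $\liminf$ defining $\beta$ is a limit on $(-E_c,E_c)$, then $\mu$ has local dimension $1-\beta(E)$ at $\mu$-a.e.\ point $E$ of that interval.
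\end{enumerate}
\end{theorem}

\begin{remarks}
(i) By (M) and independence, there are arbitrarily long stretches on which the potential is arbitrarily small. So the support of $\mu$ contains $[-2,2]$, by Weyl's criterion.

(ii) The assumptions hold for $V_n=a_n\omega_n$ with \emph{any} positive envelope $a_n\downarrow0$, provided that the $\omega_n$ are i.i.d.\ and non-constant, and that $|\omega_1|$ has finite variance or a regularly varying tail of negative index. This is checked in Section~\ref{sec:examples}.
\end{remarks}

\subsection{Power envelopes}

Let $V_n=\lambda n^{-\gamma}\omega_n$, with $\lambda,\gamma>0$ and i.i.d.\ $\omega_n$. We assume one of the following, and define $\Lambda$ accordingly.
\begin{description}
\item[($\mathbf A_\alpha$)] For some $\alpha\in(0,2)$, $y^\alpha\Pr[|\omega_1|>y]\to c\in(0,\infty)$. Here $\Lambda:=c\pi\lambda^\alpha\cosec(\pi\alpha/2)$.
\item[($\mathbf A_2$)] We have $0<\Var\omega_1<\infty$. Here $\alpha:=2$ and $\Lambda:=\lambda^2\Var\omega_1$.
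\end{description}

\begin{theorem}\label{thm:power}
Under either assumption, the following are true almost surely.
\begin{enumerate}[(i)]
\item If $\gamma>1/\alpha$, then $\mu$ is absolutely continuous on $(-2,2)$.
\item If $\gamma=1/\alpha$, then $\beta(E)=\Lambda(4-E^2)^{-\alpha/2}$ and $E_c^2=\max(4-\Lambda^{2/\alpha},0)$. On $\{|E|<E_c\}$ the measure $\mu$ is singular continuous, with local dimension $1-\beta(E)$ at $\mu$-a.e.\ $E$. On $\{E_c\le|E|<2\}$ it is pure point, and the eigenfunctions satisfy $\rho_n=n^{-\beta(E)/2+o(1)}$.
\item If $\gamma<1/\alpha$, then $\mu$ is pure point on $(-2,2)$, and the eigenfunctions there satisfy
\[
\log\rho_n\sim-\frac{\Lambda\,n^{1-\alpha\gamma}}{2(1-\alpha\gamma)(4-E^2)^{\alpha/2}}.
\]
\item For every $\gamma>0$, $\mu$ is pure point outside $(-2,2)$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) We need no centring or symmetry, and no balance between the two tails.

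(ii) Under ($\mathrm A_2$) we recover the phase diagram of~\cite{kls}, with no hypothesis beyond a second moment. This includes $\omega_n=\pm1$ with a fixed boundary condition.
\end{remarks}

\subsection{Sparse potentials: an example and an open problem}

Condition (M) also allows the potential to become rare rather than small.

\begin{corollary}\label{cor:sparse}
Let $c>0$ and $\lambda\ne0$. Suppose that $V_n=\lambda$ with probability $\min(c/n,1)$, and $V_n=0$ otherwise. Then all three conclusions of Theorem~\ref{thm:type} hold, with
\[
\beta(E)=c\log\Big(1+\frac{\lambda^2}{4-E^2}\Big),\qquad E_c^2=\max\Big(4-\frac{\lambda^2}{e^{1/c}-1},\,0\Big).
\]
\end{corollary}

Our method does not cover slowly varying tails, for which (T) fails and one site can outweigh all the earlier ones.

\begin{problem}
Find the spectral type of $V_n=a_n\omega_n$ when $\Pr[|\omega_1|>y]$ is slowly varying.
\end{problem}

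\section{Spectral criteria for a fixed potential}\label{sec:criteria}

In this section the potential is arbitrary. For $0\le m\le n$, let $T_{m,n}$ be the transfer matrix taking $(w(m+1),w(m))$ to $(w(n+1),w(n))$. It depends only on $E$ and $V_{m+1},\dots,V_n$. Its determinant is $1$, so $\|T_{m,n}^{-1}\|=\|T_{m,n}\|\ge1$. Set
\[
U_{m,n}:=\max_{m\le l\le n}\|T_{m,l}\|,\qquad \|w\|_N^2:=\sum_{l=1}^Nw(l)^2 .
\]
For $N\ge1$, let $\mu_N$ be the spectral measure obtained when $V_n$ is replaced by $0$ for all $n>N$. The first lemma is standard; formulas of this type go back to Carmona~\cite{car}.

\begin{lemma}\label{lem:density}
The measures $\mu_N$ converge weakly to $\mu$. On $(-2,2)$ each $\mu_N$ is absolutely continuous, and its density at $E=2\cos k$, $k\in(0,\pi)$, is
\[
\frac{\sin k}{\pi\,|e^{ik}u(N+1)-u(N)|^2}.
\]
On compact subsets of $(-2,2)$ this is comparable to $\rho_N^{-2}$, uniformly in $N$ and in the potential.
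\end{lemma}
\begin{proof}
The operators converge on a common core, which gives weak convergence. Let $f$ be the solution for the truncated potential that equals $e^{-ikn}$ for $n\ge N$. The Borel transform of $\mu_N$ is $-f(1)/W$, where
\[
W=f(0)-hf(1)=f(N)u(N+1)-f(N+1)u(N).
\]
For $k\in(0,\pi)$ we have $W\ne0$, so the transform extends continuously to $(-2,2)$. Its imaginary part there is $\sin k/|W|^2$, because $\Im(f(n+1)\overline{f(n)})$ does not depend on $n$.
\end{proof}

The next lemma makes the convergence quantitative. The error is small when the amplitude grows between $l$ and $N'+l$ at Lebesgue-typical energies.

\begin{lemma}[Comparison with the truncation]\label{lem:compare}
Let $\phi$ be Lipschitz with compact support. Let $1\le n\le N'$, $N=N'+n+1$, and $t\in(0,2)$. Then
\[
\int\phi\ud\mu\le\int\phi\ud\mu_N+\frac2{n^2}\sum_{l=1}^n\int|\phi'|\,\rho_l^{-2}\Big(\frac{\rho_{N'+l}}{\rho_l}\Big)^{-t}\ud E .
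\]
\end{lemma}
\begin{proof}
Consider a probability measure with orthonormal polynomials $p_0,p_1,\dots$. The Markov--Stieltjes inequalities \cite[Theorem~7.2]{simcd} place the mass of $(-\infty,E]$ in an interval that is determined by $E$ and $p_0,\dots,p_N$, and has length $1/\sum_{i<N}p_i(E)^2$. These polynomials are the same for $\mu$ and $\mu_N$. Hence the two distribution functions differ by at most $\|u\|_N^{-2}$, and integration by parts gives
\[
\int\phi\ud\mu-\int\phi\ud\mu_N\le\int|\phi'|\,\|u\|_N^{-2}\ud E .
\]
Also
\[
2\|u\|_N^2\ge\sum_{l=1}^n(\rho_l^2+\rho_{N'+l}^2)\ge\sum_{l=1}^n\rho_l^{2-t}\rho_{N'+l}^t .
\]
Now use the inequality $(\sum_{l=1}^n x_l)^{-1}\le n^{-2}\sum_{l=1}^nx_l^{-1}$ for positive $x_l$.
\end{proof}

\begin{lemma}\label{lem:lip}
For $0\le m\le n$, the functions $\log\rho_n$ and $\log U_{m,n}$ are locally Lipschitz in $E$. Their derivatives are a.e.\ at most $nU_{0,n}^4$ in modulus.
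\end{lemma}
\begin{proof}
For $i\le l\le n$ we have $\|T_{i,l}\|=\|T_{0,l}T_{0,i}^{-1}\|\le U_{0,n}^2$. By the product rule,
\[
\|\partial_ET_{m,l}\|\le\sum_{i=m+1}^l\|T_{i,l}\|\,\|T_{m,i-1}\|\le nU_{0,n}^4 ,
\]
and for $m=0$ the bound improves to $nU_{0,n}^3$. It remains to note that $\|T_{m,l}\|\ge1$ and $\rho_n\ge\rho_0/U_{0,n}$.
\end{proof}

Let $\tilde u$ be the solution with $\tilde u(1)=0$ and $\tilde u(0)=1$. The following is Theorem~1.2 of Jitomirskaya \& Last~\cite{jl}, with $h$ absorbed into $V_1$. In it, $\|w\|_N^2$ is interpolated linearly to real $N$.

\begin{lemma}[Dimension criterion]\label{lem:jl}
Let $E\in\R$ and $a\in(0,1)$. Then
\[
\limsup_{\eps\downarrow0}\frac{\mu(E-\eps,E+\eps)}{\eps^{a}}=\infty\quad\text{if and only if}\quad\liminf_{N\to\infty}\frac{\|u\|_N}{\|\tilde u\|_N^{a/(2-a)}}=0 .
\]
\end{lemma}

\section{Lyapunov function estimates}\label{sec:lyapunov}

\subsection{Preliminaries}

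From now on (M), (T) and (V) are in force. Fix a compact interval $J\subset(-2,2)$. Estimates are uniform over the stated range of energies. The constants $c_0,C_0,C_1,K$ depend only on $J$ and the laws of the $V_n$. The letter $C$ denotes a finite constant whose value may vary, and which does not depend on the site indices.

By (M), $s_n$ decreases to $0$ and $b_n\to0$. For $M\ge1$ put
\[
e_n(M):=\int_{-M}^M\big|\Pr[V_{n+1}>y]-\Pr[V_n>y]\big|\ud y .
\]
For $y\neq0$ the sequence $\Pr[V_n>y]$ is monotone, so $\sum_ne_n(M)\le2M$. If $G$ is Lipschitz on $[-M,M]$, then
\begin{equation}\label{eq:bv}
|\Exp G(\tau_M(V_{n+1}))-\Exp G(\tau_M(V_n))|\le\operatorname{Lip}(G)\,e_n(M).
\end{equation}
In particular, $|b_{n+1}-b_n|\le e_n(1)\le e_n(M)$.

Write $W_n:=V_n-b_n$. The variable $\tau_1(V_n)-b_n$ is centred, is bounded in modulus by $\min(|W_n|,2)$, and equals $W_n$ when $|V_n|\le1$. Also $\Pr[|V_n|>1]\le s_n$. Therefore
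\begin{gather}
\big|\Exp[W_n;|V_n|\le1]\big|\le2s_n,\qquad\Exp[W_n^2;|V_n|\le1]\le s_n,\label{eq:small}\\
\Exp\min(W_n^2,4)\ge s_n-b_n^2.\label{eq:lower}
\end{gather}
With (T) and (V), these give $c_0>0$ and $C_0<\infty$ such that, on $J$,
\begin{equation}\label{eq:comparable}
\ell_n\le C_0s_n\ \text{ for all }n,\qquad\ell_n\ge c_0s_n\ \text{ for all large }n.
\end{equation}

We use the modified Pr\"ufer variables of~\cite{kls}, adapted to the background $b_n$. For $E\in J$ and large $n$, define $k,k_n\in(0,\pi)$ by $2\cos k=E$ and $2\cos k_n=E-b_n$. Then $\sin k_n$ is bounded below. For a non-zero real solution $w$ put
\[
z_n:=e^{ik_{n+1}}w(n+1)-w(n),\qquad v_n:=W_n/\sin k_n .
\]
Then $|z_n|$ is comparable to the norm of $(w(n+1),w(n))$. From $w(n+1)=(2\cos k_n-W_n)w(n)-w(n-1)$ we get
\[
e^{ik_n}w(n+1)-w(n)=e^{ik_n}(z_{n-1}-v_n\Im z_{n-1}),
\]
and so
\begin{equation}\label{eq:recursion}
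z_n=\big(1+O(e_n(1))\big)\,e^{ik_n}(z_{n-1}-v_n\Im z_{n-1}).
\end{equation}
If $\arg z_{n-1}=\theta$, the last factor has modulus $|z_{n-1}|\,r(v_n,\theta)$, where
\[
r(v,\theta):=|e^{i\theta}-v\sin\theta|=(1-v\sin2\theta+v^2\sin^2\theta)^{1/2}.
\]
The map $z\mapsto z-v\Im z$ is a shear with inverse $z\mapsto z+v\Im z$, so
\begin{equation}\label{eq:r}
(1+|v|)^{-1}\le r(v,\theta)\le1+|v| .
\end{equation}
Fix $K\ge1$ such that $1+|v_n|$ and $\|T_{n-1,n}\|$ are both at most $K\max(1,|V_n|)$. By~\eqref{eq:small} and (T), we may enlarge $C_0$ so that, for large $n$,
\begin{equation}\label{eq:second}
\Exp\big[(1+|v_n|)^{\eta/2}\log^2(1+|v_n|)\big]\le C_0s_n .
\end{equation}

\subsection{A maximal inequality}

\begin{lemma}\label{lem:max}
There is $C_1<\infty$ such that, for all $E\in J$, $0\le m\le n$ and $x>0$,
\[
\Pr[U_{m,n}\ge x]\le C_1x^{-\eta}e^{C_1(S_n-S_m)} .
\]
\end{lemma}
\begin{proof}
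On $\{|V_l|\le1\}$, concavity gives $r(v_l,\theta)^\eta\le1-\frac\eta2v_l\sin2\theta+\frac\eta2v_l^2$. On $\{|V_l|>1\}$ we have $r(v_l,\theta)^\eta\le K|V_l|^\eta$. Thus~\eqref{eq:small} and (T) give $\Exp r(v_l,\theta)^\eta\le1+Cs_l$ for every $\theta$. By~\eqref{eq:recursion}, for large $m$ the process
\[
|z_l|^\eta\exp\Big(-C\sum_{i=m+1}^l(s_i+e_i(1))\Big),\qquad l\ge m,
\]
is a non-negative supermartingale. Apply the maximal inequality to the two solutions whose data at time $m$ are the coordinate vectors. This proves the claim for large $m$. The finitely many earlier one-step matrices are independent of the later ones, and their norms have bounded $\eta$-th moments, so they only change the constant.
\end{proof}

\subsection{Exponents near $0$ and near $-2$}

At an unfavourable angle, one large value $V_n$ multiplies $\rho^{-2}$ by about $V_n^2$, which need not be integrable. We therefore discount the large values. Given $M\ge1$, let
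\[
Y_n:=6\log(K|V_n|)\,\mathbf 1\{|V_n|>M\},\qquad D_{m,n}:=\exp(-Y_{m+1}-\dots-Y_n)\le1 .
\]
The discount does not depend on $E$, so it can be taken outside any spectral integral. Put $t_0:=\eta/2$.

\begin{lemma}\label{lem:main}
For each $\delta\in(0,1]$ there are $M\ge1$ and a finite set $Q\subset J$ with the following properties.
\begin{enumerate}[(i)]
\item Almost surely, $\inf_ne^{\delta S_n}D_{0,n}>0$.
\item For each compact interval $I\subset J\setminus Q$ there is $C<\infty$ such that
\[
\Exp\Big[D_{m,n}\Big(\frac{\rho_n}{\rho_m}\Big)^\nu\Bigm|\cF_m\Big]\le C\exp\big\{t(L_n-L_m)+(C_0t^2+\delta)(S_n-S_m)\big\}
\]
for all $E\in I$, $0\le m\le n$, $|t|\le t_0$ and $\nu\in\{t,-2-t\}$.
\end{enumerate}
\end{lemma}

It will matter that $C_0$ does not depend on $\delta$.

\begin{proof}
By (T) we have $\Exp Y_n\le CM^{-\eta/2}s_n$ and $\Exp Y_n^2\le Cs_n$, with $C$ independent of $M$. Fix $M$ so that $\Exp Y_n\le\delta s_n/4$ for all $n$. If $S_\infty<\infty$, then $\sum_nY_n<\infty$ a.s. If $S_\infty=\infty$, then, since $\sum_ns_n/S_n^2<\infty$, Kolmogorov's strong law gives $\limsup_n S_n^{-1}\sum_{l\le n}Y_l\le\delta/4$ a.s. This proves~(i).

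For (ii), write $e_n:=e_n(M)$, and let $\langle\,\cdot\,\rangle$ denote the average over $\theta\in[0,2\pi]$. Constants $C$ may now depend on $M$. For large $n$ set
\[
\hat v_n:=\frac{\tau_M(V_n)-b_n}{\sin k_n},\qquad g_n(\theta):=\Exp\big[r(\hat v_n,\theta)^\nu\big]-1 .
\]
Note that $|\hat v_n|\le|v_n|$. Since $|\nu|\le3$, the bounds~\eqref{eq:r} give
\begin{equation}\label{eq:damp}
e^{-Y_n}r(v_n,\theta)^\nu\le r(\hat v_n,\theta)^\nu .
\end{equation}

\emph{The mean of $g_n$.} By Lemma~\ref{lem:angular}, both choices of $\nu$ give $\langle g_n\rangle=\Exp\langle r(\hat v_n,\cdot)^t\rangle-1$. Use $e^x\le1+x+x^2e^{|x|}$ with $x=t\log r$. Then Lemma~\ref{lem:angular}, \eqref{eq:r} and~\eqref{eq:second} yield
\[
\langle g_n\rangle\le\tfrac t2\Exp\log(1+\hat v_n^2/4)+C_0t^2s_n .
\]
Replacing $\hat v_n$ by $v_n$ changes $\frac12\log(1+\hat v_n^2/4)$ by at most $Y_n$. Moreover, $\frac12\Exp\log(1+v_n^2/4)=(1+o(1))\ell_n$, because $4\sin^2k_n\to4-E^2$. Hence
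\begin{equation}\label{eq:mean}
\langle g_n\rangle\le t\ell_n+\big(C_0t^2+\delta/4+o(1)\big)s_n .
\end{equation}

\emph{Removing the angle.} The function $r(v,\theta)^\nu$ is smooth and equals $1$ at $v=0$. The variables $\hat v_n$ are uniformly bounded, and $|\Exp\hat v_n|+\Exp\hat v_n^2\le Cs_n$ by~\eqref{eq:small}. Taylor's theorem in $v$ and~\eqref{eq:bv} give, respectively,
\begin{equation}\label{eq:g}
\|g_n\|_{C^1}\le Cs_n,\qquad\|g_{n+1}-g_n\|_\infty\le Ce_n .
\end{equation}
By the first bound there is $q_0$, independent of $n$, $E$ and $\nu$, such that $g_n$ is uniformly within $\delta s_n/8$ of its Fej\'er mean of degree $q_0$. Let $Q$ consist of the $E\in J$ for which $e^{ipk}=1$ for some integer $1\le p\le q_0$. On a compact interval $I\subset J\setminus Q$, the averages $q^{-1}\sum_{j=1}^qe^{ipjk}$ tend to $0$ uniformly for $1\le|p|\le q_0$. So we may fix $q$ such that, for all $E\in I$ and all $\theta$,
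\[
\frac1q\sum_{j=1}^qg_n(\theta+jk)\le\langle g_n\rangle+\frac{\delta s_n}4 .
\]
Define $\psi_n(\theta):=\sum_{j=0}^{q-1}(1-j/q)\,g_n(\theta+jk)$. It satisfies bounds of the form~\eqref{eq:g}. The left-hand side of the last display equals $g_n(\theta)+\psi_n(\theta+k)-\psi_n(\theta)$, so
\begin{equation}\label{eq:corrector}
g_n(\theta)+\psi_n(\theta+k)\le\psi_n(\theta)+\langle g_n\rangle+\delta s_n/4 .
\end{equation}

\emph{The Lyapunov function.} Let
\[
f_n(z):=|z|^\nu\big(1+\psi_{n+1}(\arg z)\big),
\]
where $n$ is large enough that $\|\psi_n\|_\infty\le1/2$. Take $z_n$ to be the Pr\"ufer variable of $u$. Write $\theta:=\arg z_{n-1}$, which is $\cF_{n-1}$-measurable, and $\theta':=\arg(e^{i\theta}-v_n\sin\theta)$. By~\eqref{eq:recursion}, \eqref{eq:damp} and the bounds on $\psi_n$,
\[
e^{-Y_n}f_n(z_n)\le(1+Ce_n)\,|z_{n-1}|^\nu\,r(\hat v_n,\theta)^\nu\big(1+\psi_n(\theta'+k_n)\big).
\]
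Both $|r(\hat v_n,\theta)^\nu-1|$ and the circular distance from $\theta'$ to $\theta$ are at most $C\min(|v_n|,1)$, whose mean tends to $0$. Also $k_n\to k$ and $\|\psi_n\|_{C^1}\le Cs_n$. Therefore
\begin{align*}
\Exp\big[r(\hat v_n,\theta)^\nu(1+\psi_n(\theta'+k_n))\bigm|\cF_{n-1}\big]&=1+g_n(\theta)+\psi_n(\theta+k)+o(s_n)\\
&\le(1+\psi_n(\theta))\exp\{t\ell_n+(C_0t^2+\delta)s_n\}
\end{align*}
for all large $n$, by~\eqref{eq:mean} and~\eqref{eq:corrector}. Thus, for all $n$ beyond a deterministic index,
\[
\Exp[e^{-Y_n}f_n(z_n)\mid\cF_{n-1}]\le f_{n-1}(z_{n-1})\exp\{t\ell_n+(C_0t^2+\delta)s_n+Ce_n\}.
\]
Since $\sum_ne_n<\infty$ and $f_n(z_n)$ is comparable to $\rho_n^\nu$, iteration proves (ii) for large $m$. Each of the finitely many earlier steps satisfies $e^{-Y_n}(\rho_n/\rho_{n-1})^\nu\le(KM)^3$, and can be absorbed into $C$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

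\subsection{General decaying potentials}

We first show that the exceptional sets $Q$ carry no spectral mass.

\begin{lemma}\label{lem:atom}
For each fixed $E\in(-2,2)$, almost surely $\mu(\{E\})=0$.
\end{lemma}
\begin{proof}
If $S_\infty<\infty$, then $\sup_n\|T_{0,n}\|<\infty$ a.s.\ by Lemma~\ref{lem:max}, so $\rho_n$ is bounded below.

Suppose that $S_\infty=\infty$ and that the event $A:=\{u\in\ell^2\}$ has positive probability. Let $x_n$ be the line in $\R^2$ spanned by $(u(n+1),u(n))$. Then $\Pr[A\mid\cF_n]=\pi_n(x_n)$, where $\pi_n(x)$ is the probability that the solutions with data on the line $x$ at time $n$ are square summable. Two independent solutions have a non-zero constant Wronskian, so they cannot both be square summable. Hence, for each $n$, at most one line has $\pi_n(x)>1/2$. By L\'evy's zero--one law, a.s.\ on $A$ the lines $x_n$ eventually agree with a deterministic sequence.

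The lines $x_{n-1}$ and $x_n$ determine whether $u(n)=0$, and if $u(n)\ne0$ they determine $V_n$. Since $u$ has no two consecutive zeros, we obtain constants $c_n$ and a deterministic set $G$, meeting every pair of consecutive integers, such that a.s.\ on $A$ we have $V_n=c_n$ for all large $n\in G$. But
\[
\Pr[V_n\ne c_n]\ge\tfrac14\Exp\big[(\tau_1(V_n)-\tau_1(c_n))^2\big]\ge\tfrac14(s_n-b_n^2).
\]
The sum of these probabilities over $G$ diverges, by (V) and the monotonicity of $s_n$. This contradicts the second Borel--Cantelli lemma.
\end{proof}

When $S_\infty=\infty$, let $n_j:=\min\{n\ge0:S_n\ge j\}$. Since $s_n\le1$, we have $j\le S_{n_j}<j+1$. The next lemma is the main step.

\begin{lemma}\label{lem:typical}
Suppose that $S_\infty=\infty$. Almost surely, for $\mu$-a.e.\ $E\in(-2,2)$, as $j\to\infty$,
\begin{equation}\label{eq:typical}
\log\rho_{n_j}+L_{n_j}=o(j),\qquad\log U_{n_{j-1},n_j}=o(j).
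\end{equation}
\end{lemma}
\begin{proof}
Fix $J$ and $\eps>0$. We choose constants in the following order. First let
\[
p:=1+t_0/2,\qquad\zeta:=\eta(1-1/p),\qquad C_2:=2C_0+C_1+1,\qquad B:=(C_2+1)/\zeta .
\]
Next take $t\in(0,t_0]$ with $2C_0t\le\min(\eps,c_0)$, and an integer $A$ with $\frac12c_0t(A-1)\ge4B+1$. Finally put
\[
a:=\min(t\eps/2,\ \zeta\eps,\ 1),\qquad\delta:=\frac a{3(A+1)} .
\]
Take $M$ and $Q$ from Lemma~\ref{lem:main}, and let $I\subset J\setminus Q$ be a compact interval.

For $j\ge1$ write $n:=n_j$, $N':=n_{Aj}$ and $N:=N'+n+1$. As $s_l$ is non-increasing,
\begin{equation}\label{eq:SN}
\delta S_N\le\delta(S_{N'}+S_{n+1})\le aj/3+3 .
\end{equation}
Define the $\cF_n$-measurable functions
\begin{align*}
X_j(E)&:=\max\big\{|\log\rho_n+L_n|-\eps j,\ \ \log U_{n_{j-1},n}-\eps j,\ \ \log U_{0,n}-Bj\big\},\\
\phi_j(E)&:=\operatorname{dist}(E,\R\setminus I)\,\min\{\max(X_j(E),0),1\}.
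\end{align*}
The last factor of $\phi_j$ is locally constant on $\{X_j>1\}$. On $\{X_j\le1\}$ we have $U_{0,n}\le e^{Bj+1}$. Also $|L_n'|\le Cn$ on $J$. So Lemma~\ref{lem:lip} gives the deterministic bound
\begin{equation}\label{eq:phi}
|\phi_j'|\le Cne^{4Bj}\quad\text{a.e.}
\end{equation}
We apply Lemma~\ref{lem:compare} to $\phi_j$, multiply by $D_{0,N}$, and bound the means of the two terms.

\emph{The truncated measure.} Fix $E\in I$. On $\{\pm(\log\rho_n+L_n)>\eps j\}$ we have $1\le\rho_n^{\pm t}e^{\pm tL_n-t\eps j}$. Apply Lemma~\ref{lem:main}(ii) with $\nu=-2\pm t$. The terms in $L_n$ cancel, and we obtain
\[
\Exp\big[D_{0,n}\rho_n^{-2};\,|\log\rho_n+L_n|>\eps j\big]\le Ce^{C_0t^2j-t\eps j+\delta S_n}\le Ce^{-aj+\delta S_n}.
\]
Next let $m\le n$. The variable $U_{m,n}$ is independent of $\cF_m$, and $D_{m,n}^p\le D_{m,n}$. H\"older's inequality, Lemma~\ref{lem:max}, and Lemma~\ref{lem:main}(ii) with $\nu=-2p=-2-t_0$ give
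\[
\Exp\big[D_{m,n}(\rho_n/\rho_m)^{-2};\,U_{m,n}>x\bigm|\cF_m\big]\le Cx^{-\zeta}e^{C_2(S_n-S_m)} .
\]
Moreover, $\Exp[D_{0,m}\rho_m^{-2}]\le Ce^{\delta S_m}$ by the case $\nu=-2$. Taking $(m,x)=(n_{j-1},e^{\eps j})$ and then $(m,x)=(0,e^{Bj})$ deals with the other two terms in $X_j$. Altogether,
\[
\Exp[D_{0,n}\rho_n^{-2};\,X_j>0]\le Ce^{-aj+\delta S_n}.
\]
Now use Lemma~\ref{lem:density}, then the case $\nu=-2$ between times $n$ and $N$, and then~\eqref{eq:SN}:
\begin{equation}\label{eq:term1}
\Exp\Big[D_{0,N}\int\phi_j\ud\mu_N\Big]\le C\int_I\Exp[D_{0,N}\rho_N^{-2};\,X_j>0]\ud E\le Ce^{-aj+\delta S_N}\le Ce^{-2aj/3}.
\end{equation}

\emph{The error term.} Let $1\le l\le n$. Apply Lemma~\ref{lem:main}(ii) with $\nu=-t$ between times $l$ and $N'+l$, and with $\nu=-2$ up to time $l$. By~\eqref{eq:comparable} and the choice of $t$,
\[
\Exp\big[D_{0,N}\rho_l^{-2}(\rho_{N'+l}/\rho_l)^{-t}\big]\le C\exp\{-\tfrac12c_0t(S_{N'}-S_n)+\delta S_N\}\le Ce^{-(4B+1)j+aj/3}.
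\]
By~\eqref{eq:phi}, the error term of Lemma~\ref{lem:compare}, multiplied by $D_{0,N}$, therefore has mean at most $Ce^{-j+aj/3}\le Ce^{-2aj/3}$.

\emph{Conclusion.} Combining this with~\eqref{eq:term1}, we see that $\sum_je^{aj/3}D_{0,N}\int\phi_j\ud\mu$ has finite mean. By Lemma~\ref{lem:main}(i) and~\eqref{eq:SN}, the factors $e^{aj/3}D_{0,N}$ are a.s.\ bounded away from $0$. So $\sum_j\int\phi_j\ud\mu<\infty$ a.s. Hence, for $\mu$-a.e.\ $E$ in the interior of $I$, we have $X_j(E)<1$ for all large $j$. At such $E$, both quantities in~\eqref{eq:typical} are eventually at most $\eps j+1$ in modulus.

The interiors of countably many intervals $I$ cover the interior of $J$ apart from $Q$, and $\mu(Q)=0$ a.s.\ by Lemma~\ref{lem:atom}. To finish, let $\eps\downarrow0$ and $J\uparrow(-2,2)$ along sequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
For (i) we argue as in the $L^p$ criterion of Last \& Simon~\cite{ls}. Take $\delta=1$ in Lemma~\ref{lem:main}, and a compact interval $I\subset J\setminus Q$. Then
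\[
\sup_n\Exp\Big[D_{0,n}\int_I\rho_n^{-2-t_0}\ud E\Big]<\infty,\qquad\inf_nD_{0,n}>0\ \text{ a.s.}
\]
By Fatou's lemma and Lemma~\ref{lem:density}, the densities of the $\mu_n$ a.s.\ have a subsequence that is bounded in $L^{1+t_0/2}(I)$. So the weak limit $\mu$ is absolutely continuous on the interior of $I$. Lemma~\ref{lem:atom} disposes of $Q$.

For (ii), let $n_{j-1}\le n\le n_j$. Then
\[
|\log\rho_n-\log\rho_{n_{j-1}}|\le\log U_{n_{j-1},n_j},\qquad0\le L_n-L_{n_{j-1}}\le2C_0,
\]
and $L_n$ is comparable to $j$ for large $j$, by~\eqref{eq:comparable}. Thus~\eqref{eq:typical} implies~\eqref{eq:decay}. In particular, on $J$ the measure $\mu$ is carried by $\{\rho_n\to0\}$. Each $\mu_n$ is a probability measure, so Lemma~\ref{lem:density} gives $\int_J\rho_n^{-2}\ud E\le C$. By Fatou's lemma, $\{\rho_n\to0\}\cap J$ is Lebesgue null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
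The function $\beta$ is even. Let $0\le E<E'<2$. By~\eqref{eq:lower}, (V) and~\eqref{eq:comparable}, there are $c',c''>0$ such that, for large $n$,
\[
\ell_n(E')-\ell_n(E)\ge c'\Exp\min(W_n^2,4)\ge c''\ell_n(E).
\]
So $\beta(E')\ge(1+c'')\beta(E)$. It follows that $\beta<1$ for $|E|<E_c$ and $\beta>1$ for $|E|>E_c$.

Let $E$ satisfy~\eqref{eq:typical}, and hence~\eqref{eq:decay}. If $\beta(E)>1$, then $\sum_n\rho_n^2<\infty$, so $E$ is an eigenvalue. This proves (i), since the two points $\pm E_c$ can carry only point mass. If $\beta(E)<1$, choose $\eps>0$ with $(1+\eps)\beta(E)<1$. As $L_n$ is increasing, $\sum_{l\le n}\rho_l^2$ is at least a positive constant times $ne^{-2(1+\eps)L_n}$, which is unbounded. So $E$ is not an eigenvalue. Thus $\mu$ has no atoms in $(-E_c,E_c)$, and Theorem~\ref{thm:decay}(ii) gives (ii).

For (iii), put $\mathbf u_j:=(u(n_j+1),u(n_j))$, and define $\tilde{\mathbf u}_j$ from $\tilde u$ in the same way. The Wronskian of $u$ and $\tilde u$ is $1$. So $\tilde{\mathbf u}_j=\xi_j\mathbf u_j+\mathbf y_j$, where $\xi_j\in\R$ and $\mathbf y_j$ is orthogonal to $\mathbf u_j$, with norm $1/\rho_{n_j}$. Applying $T_{n_{j-1},n_j}$ to this decomposition at index $j-1$, we find that
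\[
|\xi_j-\xi_{j-1}|\le\frac{U_{n_{j-1},n_j}}{\rho_{n_{j-1}}\rho_{n_j}}=\exp\{2L_{n_j}+o(j)\}.
\]
Summing, $|\xi_j|\le\exp\{2L_{n_j}+o(j)\}$. Together with $\|\tilde{\mathbf u}_j\|\ge1/\rho_{n_j}$, this gives $\log\|\tilde{\mathbf u}_j\|=L_{n_j}+o(j)$. Interpolating as before, the amplitude of $\tilde u$ at time $n$ is $\exp\{(1+o(1))L_n\}$.

If $2L_n/\log n\to\beta<1$, we conclude that
\[
\|u\|_N^2=N^{1-\beta+o(1)},\qquad\|\tilde u\|_N^2=N^{1+\beta+o(1)} .
\]
The conditions in Lemma~\ref{lem:jl} then hold for $a>1-\beta$ and fail for $a<1-\beta$. This proves (iii). (When $\beta=0$, we also use that a finite measure on $\R$ has local dimension at most $1$ almost everywhere.)
\end{proof}

\subsection{The examples}\label{sec:examples}

Let $V_n=a_n\omega_n$, where $a_n\downarrow0$ and the $\omega_n$ are i.i.d.\ and non-constant. Condition (M) is clear.

If $\Exp\omega_1^2<\infty$, dominated convergence gives
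\begin{equation}\label{eq:finite}
\frac{s_n}{a_n^2}\to\Exp\omega_1^2,\qquad\frac{b_n}{a_n}\to\Exp\omega_1,\qquad\frac{2\ell_n(E)}{a_n^2}\to\frac{\Var\omega_1}{4-E^2},
\end{equation}
and (T) and (V) follow.

If $\Exp\omega_1^2=\infty$, then $s_n/a_n^2\to\infty$. For each $y>0$, the Cauchy--Schwarz inequality gives $|b_n|\le a_ny+(s_n\Pr[|\omega_1|>y])^{1/2}$. Hence $b_n^2=o(s_n)$, and (V) holds. If the tail of $|\omega_1|$ is regularly varying with index $-\alpha$, and $0<\eta<\alpha$, then Karamata's theorem gives $\Exp[|V_n|^\eta;|V_n|>1]\le C\Pr[|V_n|>1]\le Cs_n$. This is (T).

\begin{proof}[Proof of Theorem~\ref{thm:power}(i)--(iii)]
Let $a_n=\lambda n^{-\gamma}$, and suppose first that $\alpha<2$. For $y>0$ the quantity $a_n^{-\alpha}\Pr[|V_n|>y]$ is at most $Cy^{-\alpha}$ and converges to $cy^{-\alpha}$. Hence $s_n\sim2ca_n^\alpha/(2-\alpha)$.

Put $\sigma^2:=4-E^2$ and $G(y):=\log(1+y^2/\sigma^2)$. Since $|G'|\le C|\tau_1|$ and $G''$ is bounded,
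\[
|\Exp G(V_n-b_n)-\Exp G(V_n)|\le C(|b_n|s_n^{1/2}+b_n^2)=o(s_n).
\]
By dominated convergence and the beta integral,
\begin{align*}
a_n^{-\alpha}\Exp G(V_n)&=\int_0^\infty G'(y)\,a_n^{-\alpha}\Pr[|V_n|>y]\ud y\\
&\to c\int_0^\infty\frac{2y^{1-\alpha}}{\sigma^2+y^2}\ud y=c\sigma^{-\alpha}\int_0^\infty\frac{x^{-\alpha/2}}{1+x}\ud x=c\pi\sigma^{-\alpha}\cosec\frac{\pi\alpha}2 .
\end{align*}
Thus $2\ell_n(E)\sim\Lambda(4-E^2)^{-\alpha/2}n^{-\alpha\gamma}$, and $s_n$ is comparable to $n^{-\alpha\gamma}$. By~\eqref{eq:finite}, the same is true for $\alpha=2$. Now apply Theorems~\ref{thm:decay} and~\ref{thm:type}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Here $s_n$ is comparable to $1/n$ and $b_n=O(1/n)$, so (M), (T) and (V) hold. Also $2\ell_n(E)\sim(c/n)\log(1+\lambda^2/(4-E^2))$.
\end{proof}

\subsection{Energies outside the band}

When $\alpha<2$ and $\gamma\le1/\alpha$ the potential does not tend to $0$, so part (iv) needs its own argument. We exclude double resonances, in the manner familiar from localization proofs for stationary potentials (see e.g.~\cite{jz}).

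\begin{proof}[Proof of Theorem~\ref{thm:power}(iv)]
Fix $\eps>0$, and call a site $l$ \emph{low} if $|V_l|\le\eps$. Let $w$ be a solution at an energy of modulus at least $2+2\eps$. At a low site, $(2+\eps)|w(l)|\le|w(l-1)|+|w(l+1)|$, and so
\begin{equation}\label{eq:grow}
|w(l)|\ge|w(l\mp1)|\quad\Longrightarrow\quad|w(l\pm1)|\ge(1+\eps)|w(l)| .
\end{equation}
Write $d:=\lceil\log n\rceil$. We claim that there are $\kappa\in(0,1)$ and $K'\in\N$ such that, almost surely, the following hold for all large $n$.
\begin{enumerate}[(a)]
\item We have $|V_l|\le n^{K'}$ for $l\le2n$. All but at most $K'$ of the sites within distance $n^\kappa$ of $n$ are low.
\item There are no integers $2\le x\le n\le y\le2n$ and zero $E_0$ of $u(x;\,\cdot\,)$, with $|E_0|\ge2+2\eps$, such that the sites $y+1,\dots,y+d^3$ are low and $|u(\,\cdot\,;E_0)|$ is strictly decreasing on $[y,y+d^3+1]$.
\end{enumerate}
Since $\Exp|\omega_1|^\eta<\infty$, claim (a) follows from Markov's inequality and the Borel--Cantelli lemma, with $\kappa=\frac12\min(\gamma\eta,1)$.

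For (b), fix $x$, $y$, and one of the at most $n$ zeros $E_0$, which are $\cF_y$-measurable. Put $w:=u(\,\cdot\,;E_0)$. Call a block $[l,l+q]\subset[y+1,y+d^3]$ \emph{decreasing} if its sites are low and $|w|$ is strictly decreasing on $[l,l+q+1]$. This event is in $\cF_{l+q}$.

Hold all the potential values except $V_l$ fixed, and suppose that two choices $V_l$ and $V_l'$ both make the block decreasing. Then $w(l)\ne0$. The difference of the two solutions vanishes at $l$, has modulus $|V_l-V_l'|\,|w(l)|$ at $l+1$, and has modulus at most $2|w(l)|$ at $l+q+1$. By~\eqref{eq:grow}, $|V_l-V_l'|\le2(1+\eps)^{-q}$. If $q$ is a large fixed multiple of $d$, this confines $\omega_l$ to an interval of length $o(1)$. As $\omega_l$ is not constant, the block is decreasing with conditional probability at most some $\vartheta<1$, given $\cF_{l-1}$. The number of disjoint blocks is of order $d^2$. So (b) fails with probability at most $Cn^3e^{-c'\log^2n}$ for some $c'>0$, and this is summable.

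Since $\int u(l;E)^2\,\mu(\mathrm dE)=1$ for $l\ge1$, we have $u(l)=O(l)$ for $\mu$-a.e.\ $E$. Fix such an $E$ with $|E|\ge2+3\eps$; constants may now depend on $E$. It suffices to show that $|u(n)|<1/n$ for all large $n$. Suppose instead that $|u(n)|\ge1/n$ for some large $n$.

By (a), there is $i\in\{3,\dots,K'+3\}$ such that every site $l$ with $d^i<|l-n|\le d^{i+1}$ is low. Put $m:=d^i$, $R:=\lfloor d^{i+1}/4\rfloor$ and $x:=n-2R$. Then $\log n=o(m)$ and $m=o(R)$. By (a) again, the transfer matrices between sites within $3m$ of $n$ have norm $e^{O(m)}$, at all energies within $1$ of $E$. In particular, $\rho_y\ge e^{-O(m)}$ at these sites $y$.

All sites within $R$ of $x$ are low. So $|u|$ grows geometrically for $R$ steps on at least one side of $x$, and $u(l)=O(l)$ forces $|u(x)|\le e^{-c'R}$ for some $c'>0$. The restriction of $u$ to $[1,x-1]$ has norm at least $1$, and is an approximate eigenvector of $H$ restricted to that interval, with error $|u(x)|$. Hence $u(x;\,\cdot\,)$ has a zero $E_0$ with $|E-E_0|\le e^{-c'R}$.

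Let $w:=u(\,\cdot\,;E_0)$, and let $\rho'_y$ be its amplitude. As $w(x)=0$, \eqref{eq:grow} shows that $|w|$ increases from $x$ to $n-m$. So, for $y\in[n+m,n+2m]$, we have $\max_{x\le l\le y}|w(l)|\le e^{O(m)}\rho_y'$. For these $y$,
\begin{equation}\label{eq:parallel}
u(y+1)w(y)-u(y)w(y+1)=-u(x)w(x+1)+(E-E_0)\sum_{l=x+1}^yu(l)w(l)=o(\rho_y\rho'_y).
\end{equation}

If $|u(y+1)|\ge|u(y)|$ for some $y\in[n+m,n+2m+1]$, then~\eqref{eq:grow} gives $|u(n+4R)|\ge(1+\eps)^{3R}e^{-O(m)}$, contrary to $u(l)=O(l)$. So $|u|$ is strictly decreasing on $[n+m,n+2m+2]$, and~\eqref{eq:grow} gives $|u(y)|\ge(1+\eps)|u(y+1)|$ for $y\in[n+m,n+2m]$. By~\eqref{eq:parallel}, the lines spanned by the data of $u$ and of $w$ at such $y$ make an angle $o(1)$. Thus $|w(y)|>|w(y+1)|$ for all these $y$. Since $m\ge d^3$, this contradicts (b).
\end{proof}

\appendix

\section{Some angular integrals}

The following identities are classical.

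\begin{lemma}\label{lem:angular}
For all real $v$ and $t$,
\[
\langle\log r(v,\cdot)\rangle=\tfrac12\log(1+v^2/4),\qquad\langle r(v,\cdot)^{-2-t}\rangle=\langle r(v,\cdot)^t\rangle .
\]
\end{lemma}
\begin{proof}
We have $r(v,\theta)=|(1+\frac{iv}2)-\frac{iv}2e^{-2i\theta}|$ and $|1+\frac{iv}2|>|\frac v2|$. So the first identity is Jensen's formula.

Let $\theta':=\arg(e^{i\theta}-v\sin\theta)$. A shear preserves area, so $\theta\mapsto\theta'$ is a diffeomorphism of the circle with derivative $r(v,\theta)^{-2}$. Also $r(-v,\theta')=1/r(v,\theta)$. Changing variables gives $\langle r(v,\cdot)^{-2-t}\rangle=\langle r(-v,\cdot)^t\rangle$. Finally, $r(-v,\theta)=r(v,-\theta)$.
\end{proof}

\end{document}
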